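# Detecting a planted community in an arbitrarily inhomogeneous random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider testing whether a random graph on $n$ vertices contains a set $C$ of $r$ vertices within which the edge probabilities have been multiplied by a factor $\rho_C$. Bogerd, Castro, van der Hofstad and Verzelen found the sharp detection boundary for vanishing edge probabilities, when either $r=n^{o(1)}$, or $r\le n^{1/2-\delta}$ and the inhomogeneity is limited. We obtain the sharp boundary with no restriction on the inhomogeneity, including for dense graphs, whenever $r\le n^{2/3-\delta}$ and $\rho_C=n^{o(1)}$. Neither the exponent $2/3$ nor the exponent $o(1)$ can be increased. The boundary is attained by a likelihood ratio scan. The lower bound requires a prior adapted to the edge probabilities, because a uniformly placed community can be detectable below the boundary.

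## 1 Introduction

A densely connected group of vertices in a network is evidence of a community only if it is denser than chance would explain. Since connection probabilities in real networks vary greatly from one region to another, this comparison should be made against an inhomogeneous null model.

For an Erdős–Rényi null model, Arias-Castro and Verzelen [2] determined when a small community can be detected in a dense graph, and in [15] they showed that other tests become relevant in sparse graphs. Bogerd, Castro, van der Hofstad and Verzelen [3] introduced the inhomogeneous problem studied here. They proposed a scan test that works very generally, and proved it optimal under additional assumptions. The edge probabilities must vanish, the community must be smaller than $\sqrt n$, and a community of polynomial size may not have small parts whose average degree is comparable to that of the whole.

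Later work has gone in other directions. Yuan and Shang [16] extended the results of [3] to hypergraphs under analogous assumptions. Jin, Ke, Turner and Zhang [9] treated a degree-corrected model in which the two hypotheses have matching degrees. Inhomogeneous signals in homogeneous noise are studied in [6, 14]. To our knowledge, the lower bound of [3] has remained the best one for its model.

In this paper we remove the restrictions on the inhomogeneity and on large edge probabilities, and extend the lower bound to communities of size $n^{2/3-\delta}$. The proof has two main ingredients. The first is a combinatorial result showing that every set of slightly more than $r$ vertices contains a well-behaved location for the community. This yields the prior. The second is a moment computation in which the likelihood ratio is truncated on only a small family of subsets. We also give a test that attains the boundary, and a test for unknown rank-1 edge probabilities that needs no bound on the ratio of the vertex weights.

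## 2 Model and results

We observe a simple graph on a set $V$ of $n$ vertices, with adjacency matrix $A$. The variables $A_{ij}$, $i<j$, are independent. The letter $C$ always denotes a subset of $V$ of size $r$, where $r\to\infty$. We are given probabilities $p_{ij}\in[0,1)$ and, for each $C$, a scaling $\rho_C\ge1$ with $\rho_Cp_{ij}\le1$ for $i,j\in C$. The hypotheses are:

- $H_0$: $A_{ij}\sim\mathrm{Bern}(p_{ij})$ for all pairs. This law is denoted by $\mathbb P_0$.
- $H_1$: for some $C$, $A_{ij}\sim\mathrm{Bern}(\rho_Cp_{ij})$ if $i,j\in C$, and $A_{ij}\sim\mathrm{Bern}(p_{ij})$ otherwise. This law is denoted by $\mathbb P_C$.

As in [3], the risk of a test $\psi_n$ is
$$R_n(\psi_n)=\mathbb P_0(\psi_n=1)+\max_C\mathbb P_C(\psi_n=0).$$
A sequence of tests is *asymptotically powerful* if its risk tends to $0$, and *asymptotically powerless* if its risk is at least $1-o(1)$. All parameters may depend on $n$.

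**Notation.** For a symmetric array $f$, put $f(D)=\sum_{i<j\in D}f_{ij}$ and $f(v,D)=\sum_{u\in D\setminus\{v\}}f_{uv}$. The number of edges inside $D$ is $e(D)=A(D)$. We also write
$$w_{ij}=\frac{p_{ij}}{1-p_{ij}},\qquad t_D=|D|\log\frac n{|D|},\qquad h(x)=(1+x)\log(1+x)-x .$$

For $\rho\ge1$ and $q=\min\{\rho p_{ij},1\}$, let $X^\rho_{ij}$ be the log-likelihood ratio of $\mathrm{Bern}(q)$ to $\mathrm{Bern}(p_{ij})$, evaluated at $A_{ij}$. The corresponding Kullback–Leibler divergence is
$$K^\rho_{ij}=q\log\frac q{p_{ij}}+(1-q)\log\frac{1-q}{1-p_{ij}} .$$
Both are $0$ if $p_{ij}=0$. A superscript $C$ stands for $\rho_C$. Our results are expressed through the first of the quantities
$$I(C)=\max_{\emptyset\ne D\subseteq C}\frac{K^C(D)}{t_D},\qquad J(C)=\max_{\emptyset\ne D\subseteq C}\frac{\mathbb E_0[e(D)]\,h(\rho_C-1)}{t_D}.$$
The second is its Poisson approximation, which is the quantity used in [3].

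### 2.1 Information theoretic lower bound

Our first assumption concerns the size of the community.

**Assumption 1.** For some fixed $\delta\in(0,1)$, one of the following holds:

(i) $r\le n^{2/3-\delta}$;

(ii) $r\le n^{1-\delta}$, and $(\rho_C-1)^2w(C)\le n^{2-\delta}/r^2$ for all $C$.

Part (i) is the main case. Part (ii) allows larger communities, provided that weighted counts of all edges carry too little signal. The second assumption excludes polynomially large scalings.

**Assumption 2.** $\max_C\log\rho_C=o(\log n)$.

The main result is as follows.

**Theorem 1.** *Suppose that Assumptions 1 and 2 hold, and fix $0<\varepsilon<1$. For any edge probabilities $p_{ij}$, all tests are asymptotically powerless if*
$$I(C)\le1-\varepsilon\quad\text{for all }C.\tag{1}$$

We always have $J(C)\le I(C)$, by Lemma 1 below. Taking $D=C$ then shows that, under (1), Assumption 2 holds as soon as
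$$\min_C\ \mathbb E_0[e(C)]/r\ge n^{-o(1)}.\tag{2}$$

Theorem 1 contains [3, Theorem 1]. Indeed, Assumptions 1.1 and 1.2 of that paper each imply $r=O(\sqrt n)$ and (2). Its Assumption 2, that $\rho_C^2p_{ij}\to0$ uniformly, makes $I$ and $J$ equivalent by Corollary 1 below. We need neither that assumption nor the inhomogeneity condition in Assumption 1.1(ii) of [3].

### 2.2 Scan test for known edge probabilities

When the edge probabilities do not vanish, the likelihood ratio weighs different edges differently. We therefore scan likelihood ratios instead of edge counts. To avoid using the values $\rho_C$, define the grid
$$\varrho_m=1+\frac1n\Big(1+\frac1{\log n}\Big)^m,\qquad \bar m=\lceil3\log^2n\rceil ,$$
and note that $\varrho_{\bar m}\ge n$ for large $n$. The test rejects when
$$\max_{0\le m\le\bar m}\ \max_{1\le|D|\le r}\ \frac{X^{\varrho_m}(D)}{t_D}\ge1+\frac\varepsilon2 .\tag{3}$$

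**Theorem 2.** *Fix $\delta,\varepsilon>0$. Suppose that $r\le n^{1-\delta}$ and that Assumption 2 holds. Then the test (3) is asymptotically powerful if $I(C)\ge1+\varepsilon$ for all $C$.*

The constant in Theorem 1 is therefore sharp. For vanishing edge probabilities, it also follows that the original scan test is optimal regardless of the inhomogeneity.

**Corollary 1.** *If $\max_{i,j}p_{ij}\to0$, then $I(C)=(1+o(1))J(C)$ uniformly in $C$. If Assumptions 1 and 2 also hold, then all tests are asymptotically powerless when $J(C)\le1-\varepsilon$ for all $C$, and the scan test of [3] is asymptotically powerful when $J(C)\ge1+\varepsilon$ for all $C$.*

### 2.3 Scan test for unknown rank-1 edge probabilities

Now let $p_{ij}=\theta_i\theta_j$, with unknown weights $\theta_i\in(0,1)$. Write $\theta(D)=\sum_{i\in D}\theta_i$. We require that a community carries a small share of the total weight.

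**Assumption 3.** $\max_C\rho_C\,\theta(C)=o(\theta(V))$.

This is weaker than the condition $(\theta_{\max}/\theta_{\min})^2=o(r^{2/3}\wedge n\theta_{\min}^2/r)$ of [3], because $\rho_C\theta(C)/\theta(V)\le r\theta_{\max}/(n\theta_{\min}^3)$.

Let $\operatorname{vol}(D)$ be the sum of the degrees of the vertices in $D$. We inflate the usual degree-based estimate of $\mathbb E_0[e(D)]$ (compare [9]) to an upper confidence bound,
$$\hat\mu(D)=\frac{\big(\sqrt{\operatorname{vol}(D)}+4\sqrt{t_D}\big)^4}{2\operatorname{vol}(V)} .$$
The test rejects when the graph has at least one edge and
$$\max_{1\le|D|\le r}\frac{\hat\mu(D)\,h\big([e(D)/\hat\mu(D)-1]_+\big)}{t_D}\ge1+\frac\varepsilon2 .\tag{4}$$

**Theorem 3.** *Fix $\delta,\varepsilon>0$. Suppose that $r\le n^{1-\delta}$ and that Assumptions 2 and 3 hold. Then the test (4) is asymptotically powerful if $J(C)\ge1+\varepsilon$ for all $C$.*

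In the setting of Corollary 1, and under Assumption 3, not knowing the weights thus has no asymptotic cost. Unlike [3, Theorem 3], this result does not cover polynomially large scalings or $r=n^{1-o(1)}$.

## 3 Examples

### 3.1 Erdős–Rényi random graph

The homogeneous case shows that the exponents in Assumptions 1(i) and 2 are best possible. The two obstructions come from [2] and [15], respectively. Here $I(C)$ is attained at $D=C$.

First let $r=\lceil n^{2/3}\rceil$ and $p_{ij}=1/2$. Choose $\rho_C=\rho$ so that $I(C)$ equals any fixed positive constant. Then $(\rho-1)^2$ has order $\log(n)/r$. Planting shifts the mean of $e(V)$ by order $n\sqrt{\log n}$, while its standard deviation is $O(n)$. Counting all edges is therefore asymptotically powerful.

Next fix any $\kappa>0$, and let $r=\lceil n^{1/3}\rceil$, $\rho_C=n^\kappa$ and $p_{ij}=p=\lambda/(rn^\kappa)$. Then $I(C)\to c=3\lambda\kappa/4$. Choose $\lambda$ slightly below $4/(3\kappa)$, so that $1-\mathrm e^{-\lambda}/2<c<1$.

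Under $\mathbb P_C$, the graph induced by $C$ has $(\lambda/2+o_{\mathbb P}(1))r$ edges and $(\mathrm e^{-\lambda}+o_{\mathbb P}(1))r$ isolated vertices. Hence, with high probability, some set of size $k=\lceil(1-\mathrm e^{-\lambda}/2)r\rceil$ spans at least $y=(\lambda/2-o(1))r$ edges. Under $\mathbb P_0$, this event has probability at most
$$\binom nk\Big(\frac{\mathrm er^2p}{y}\Big)^y=\exp\Big(\tfrac23\,r\log(n)\big(1-\mathrm e^{-\lambda}/2-c+o(1)\big)\Big)\to0 .$$
So the community is detectable although $c<1$.

### 3.2 Rank-1 random graph with 2 weights

This example shows that the uniform prior used in [2, 3, 16] cannot prove Theorem 1. Ignoring rounding, let $r=n^{0.4}$. Give weight $1/\log n$ to a set $V_1$ of $n^{0.8}$ vertices, and weight $n^{-0.15}$ to all others. Define $\rho_C$ by $J(C)=0.9$. Then $\rho_C\to1$ uniformly, and all tests are asymptotically powerless by Corollary 1.

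For a uniformly chosen $C$, the set $D=C\cap V_1$ has size $(1+o(1))n^{0.2}$ with high probability. Pairs not contained in $V_1$ then contribute $O(n^{0.1})$ to $\mathbb E_0[e(D')]/|D'|$, for every $D'\subseteq C$. So $D$ asymptotically attains $J(C)$, and
$$K^C(D)=(0.72+o(1))|D|\log n=(1.2+o(1))|D|\log(|V_1|/|D|).$$
By the proof of Theorem 2, a scan restricted to $V_1$ detects such a community. Its average risk under the uniform prior tends to $0$.

### 3.3 Random graph without rank-1 structure

Let $r\le n^{2/3-\delta}$, and let $p_{ij}\le1/2$ be arbitrary subject to $r\min_{i\ne j}p_{ij}/\log n\to\infty$. For fixed $c>0$, the equation $I(C)=c$ determines scalings $\rho_C$ that tend to $1$ uniformly. By Theorems 1 and 2, detection is impossible for $c<1$ and possible for $c>1$.

This covers block models with any number of blocks. It also covers the spatial model $p_{ij}=\frac12|i-j|^{-a}$ with $r=\lceil n^\beta\rceil$ and $0<a<\beta<2/3$.

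## 4 Discussion

**Larger communities.** For $r\ge n^{2/3}$, Theorem 1 applies through Assumption 1(ii). In an Erdős–Rényi graph, the squared signal-to-noise ratio of $e(V)$ has order $(\rho-1)^2w(C)r^2/n^2$, so this condition is sharp up to the factor $n^\delta$. We have no matching test for general $p_{ij}$ in this range.

**Sparser graphs.** When $\rho_C$ is a power of $n$, the planted graph at the boundary has bounded average degree. Its random fluctuations then affect detectability, as Section 3.1 shows. A different criterion would be needed there.

**Worst-case and average risk.** Theorem 1 concerns the worst-case risk and uses (1) for every $C$. Under the stronger assumptions of [3], the lower bound also holds for a uniformly placed community. By Section 3.2, that version is false in our generality.

## 5 Proofs

We prove the upper bounds and the corollary first, and then Theorem 1. All lemmas are proved in Section 5.5. Inequalities are asserted for sufficiently large $n$.

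We use Bernstein's inequality in the following form [4, Section 2.7]. Let $Y_i\le c$ be independent, with $c\ge0$ and $\sum_i\mathbb E[Y_i^2]\le\nu$. Then, for $x>0$,
$$\mathbb P\Big(\sum_i(Y_i-\mathbb EY_i)\ge x\Big)\le\exp\Big(-\frac{x^2}{2\nu+2cx/3}\Big).\tag{5}$$
Moreover, for fixed $c>0$ and $r\le n^{1-\delta}$, the bound $\binom nk\le(\mathrm en/k)^k$ gives
$$\sum_{1\le|D|\le r}\mathrm e^{-(1+c)t_D}\le\sum_{k\ge1}(\mathrm en^{-c\delta})^k=O(n^{-c\delta}).\tag{6}$$

The first lemma concerns a single pair, whose indices we omit.

**Lemma 1.** *Let $\rho=1+s\ge1$ with $\rho p\le1$, and put $\chi=s^2w$.*

*(a) $K^\rho=p\,h(s)+(1-p)h(-sw)\ge p\,h(s)$. Both $X^\rho$ and $K^\rho$ are at most $\log\rho$.*

*(b) $\mathbb E_0[\mathrm e^{2X^\rho}]=1+\chi\le\rho$, and $K^\rho\le\chi\le2\rho K^\rho$.*

*(c) Under $\mathrm{Bern}(\rho p)$, $X^\rho$ has mean $K^\rho$ and second moment at most $(2+\log\rho)K^\rho$.*

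*(d) Without the restriction $\rho p\le1$, $K^\rho$ is nondecreasing in $\rho$, and $K^{\varrho_{m+1}}\le(1+o(1))K^{\varrho_m}$ uniformly in $m$ and $p$.*

### 5.1 Proof of Theorem 2: The likelihood ratio scan is powerful

**Type-I error.** We have $\mathbb E_0[\exp X^\rho(D)]=1$. By Markov's inequality and (6), the error is $O(\bar m\,n^{-\delta\varepsilon/2})=o(1)$.

**Type-II error.** Let $D\subseteq C$ attain $I(C)$. Since $\delta|D|\log n\le K^C(D)\le r|D|\log\rho_C$, we have $\rho_C\ge\varrho_0$. Hence $\varrho_m\le\rho_C<\varrho_{m+1}$ for some $m<\bar m$.

The variable $X^{\varrho_m}(D)$ is nondecreasing in $A$, so it suffices to bound its lower tail when the scaling is $\varrho_m$. By Lemma 1, it then has mean $K=K^{\varrho_m}(D)\ge(1+\varepsilon-o(1))t_D$ and variance at most $(2+\log\rho_C)K$. This variance is $o(K^2)$ by Assumption 2. Chebyshev's inequality completes the proof. ∎

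### 5.2 Proof of Theorem 3: The scan for unknown rank-1 edge probabilities is powerful

Write $\Theta=\theta(V)$. If $D$ attains $J(C)$, then $t_D\le\rho_C^2\theta(D)^2$, so $\Theta\to\infty$ by Assumption 3. Under $\mathbb P_0$, $\operatorname{vol}(V)$ has mean $\Theta^2+O(\Theta)$ and variance at most $2\Theta^2$. Thus $\sqrt{\operatorname{vol}(V)}=\Theta+O_{\mathbb P}(1)$, and this variable is stochastically larger under $\mathbb P_C$. We will use the identity
$$\mu\,h([x/\mu-1]_+)=\sup_{\lambda\ge0}\{\lambda x-\mu(\mathrm e^\lambda-1)\}.\tag{7}$$

**Type-I error.** Put $\nu_D=\mathbb E_0[\operatorname{vol}(D)]$, so that $\nu_D\ge\theta(D)(\Theta-1)\ge\theta(D)^2/2$. The variable $\operatorname{vol}(D)$ is a sum of independent terms in $[0,2]$. Apply (5) to their negatives, with $c=0$ and $\nu=2\nu_D$, and then use (6). With high probability, $\operatorname{vol}(D)\ge\nu_D-\sqrt{8\nu_Dt_D}$ for all $D$ in the scan.

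On this event, $\sqrt{\operatorname{vol}(D)}\ge\sqrt{\nu_D}-\sqrt{8t_D}$, and so
$$\big(\sqrt{\operatorname{vol}(D)}+4\sqrt{t_D}\big)^2\ge\nu_D+2\sqrt{\nu_Dt_D}\ge\theta(D)\big(\Theta-1+\sqrt{\delta\log n}\big).$$
Therefore, with high probability, $\hat\mu(D)\ge\theta(D)^2/2\ge\mathbb E_0[e(D)]$ for all these $D$.

Since (7) is nonincreasing in $\mu$, we may replace $\hat\mu(D)$ by $\mathbb E_0[e(D)]$ in (4). By Chernoff's bound, the resulting numerator is at least $x>0$ with probability at most $\mathrm e^{-x}$. The error now vanishes by (6).

**Type-II error.** Take any sequence of communities $C$, and let $D$ attain $J(C)$. Put
$$\rho=1+s=\rho_C,\qquad\mu=\mathbb E_0[e(D)],\qquad u=\sqrt{s\log(\rho)/\rho}.$$
Then $s/\rho\le u\le s$. Also $t_D\le\mu h(s)\le\mu s\log\rho$, so $|D|=o(\mu s)$ by Assumption 2.

Let $i$ be a vertex of largest weight in $D$, and let $y=\theta(D)-\theta_i$. The constraints $\rho\theta_i\theta_j\le1$ give $\theta_iy\le|D|/\rho=o(\mu s/\rho)$. Since $\mu\le\theta_iy+y^2/2$, it follows that $\theta_i\le y$. Hence $\sum_{j\in D}\theta_j^2\le2\theta_iy$, and
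$$\theta(D)^2/2=\mu(1+o(u)).$$

By Assumption 3,
$$\frac1{\Theta^2}\le\frac{t_D}{\theta(D)\Theta}=o(u^2),\qquad \mathbb E_C[\operatorname{vol}(D)]\le\theta(D)\big(\Theta+s\theta(C)\big)=\theta(D)\Theta(1+o(u)).$$
Chebyshev's inequality gives $\sqrt{\operatorname{vol}(D)}\le\sqrt{\mathbb E_C[\operatorname{vol}(D)]}+O_{\mathbb P}(1)$ and $e(D)=\rho\mu+O_{\mathbb P}(\sqrt{\rho\mu})$. Together, these estimates show that $\hat\mu(D)\le\mu(1+o_{\mathbb P}(u))^7$. By passing to subsequences, it is enough to treat two cases.

*Case 1 ($\rho$ bounded).* Here $\hat\mu(D)\le\mu(1+o_{\mathbb P}(s))$ and $\mu s^2\ge t_D\to\infty$. Taking $\lambda=\log\rho$ in (7), the numerator in (4) is at least $\mu h(s)-o_{\mathbb P}(\mu s^2)=(1-o_{\mathbb P}(1))\mu h(s)$.

*Case 2 ($\rho\to\infty$).* Here $\rho\mu\to\infty$, and $\hat\mu(D)\le\mu\log^4\rho$ with high probability. Taking $\lambda=\log(\rho/\log^4\rho)$, the numerator is at least $(1-o_{\mathbb P}(1))\rho\mu\log\rho\ge(1-o_{\mathbb P}(1))\mu h(s)$.

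As $\mu h(s)\ge(1+\varepsilon)t_D$, the test rejects with high probability in both cases. ∎

### 5.3 Proof of Corollary 1

We use Lemma 1(a) and the bounds $sw\le1$, $h(-x)\le x^2$, $h(s)\ge s^2/(2\rho)$ and $h(s)\ge s\log(\rho)/2$. For $p,s>0$ they give
$$0\le\frac{K^\rho}{p\,h(s)}-1\le\frac{s^2w}{h(s)}\le\min\Big\{2\rho w,\frac2{\log\rho}\Big\}.$$
The right-hand side tends to $0$ as $w\to0$, uniformly in $\rho$. This proves the first claim, and the lower bound then follows from Theorem 1.

By [3, Theorem 2], the scan test of that paper is asymptotically powerful if $r=o(n)$ and, for all $C$, we have $J(C)\ge1+\varepsilon$ and $\mathbb E_C[e(D)]\to\infty$ for the set $D$ attaining $J(C)$. The last condition follows from Assumption 2, because $\mathbb E_C[e(D)]\log\rho_C\ge\mathbb E_0[e(D)]h(\rho_C-1)\ge\delta\log n$. ∎

### 5.4 Proof of Theorem 1: Information theoretic lower bound

Put $\ell=\log(n/r)\ge\delta\log n$ and $\chi^C_{ij}=(\rho_C-1)^2w_{ij}$. By Lemma 1(b) and (1), $\chi^C(C)\le2\rho_Cr\log n=rn^{o(1)}$. So part (i) of Assumption 1 implies part (ii), which we assume from now on.

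For nonempty $U\subseteq V$, define the maximum degree and the maximum density
$$\Delta(U)=\max_{v\in U}w(v,U),\qquad d^\star(U)=\max_{\emptyset\ne D\subseteq U}\frac{w(D)}{|D|}.$$

If some $C$ has $K^C(C)\le1/n$, then every test has risk at least $1-(2n)^{-1/2}$, by Pinsker's inequality. We may therefore restrict attention to those $n$ for which $K^C(C)>1/n$ for all $C$. For $i,j\in C$ we have $K^C(C)\le n^2(\rho_C-1)\le n^2/w_{ij}$, so $w_{ij}\le n^3$. Also $K^C(C)\le\chi^C(C)\le n\,w(C)$, so $w(C)\ge n^{-2}$. Consequently,
$$n^{-3}\le\Delta(U)\le n^4\qquad\text{whenever }|U|\ge r.\tag{8}$$

**Construction of the prior.** We place the community only at locations with the following two properties.

**Definition 1.** The set $C$ is *balanced* if $K^C(D)\le(1-\varepsilon/2)\ell|D|$ for all $D\subseteq C$. It is *$(M,\eta)$-tame* if:

(T1) $\Delta(C)\le Md^\star(C)$;

(T2) every $D\subseteq C$ with $|D|\le\log r$ contains at most $M|D|$ pairs with $w_{ij}>Mr^{-\eta}d^\star(C)$.

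Balance is stronger than (1) on small subsets, because $\log(n/|D|)$ is replaced by $\log(n/r)$. Tameness will prevent the planted graph from having unexpectedly dense parts. The next two lemmas show that such locations can be found everywhere.

**Lemma 2.** *For each $\gamma\in(0,1)$ there are constants $M,\eta>0$ such that the following holds for large $n$, under (8). Every $S\subseteq V$ with $|S|\ge rn^\gamma$ contains a set $R$ of size $r+\lfloor r/\log n\rfloor$, with distinct vertices $x,y\in R$, such that every $C$ with $\{x,y\}\subseteq C\subseteq R$ is $(M,\eta)$-tame.*

**Lemma 3.** *Under the conditions of Theorem 1, for every $R\subseteq V$ of size $r+\lfloor r/\log n\rfloor$ and distinct $x,y\in R$, there is a balanced $C$ with $\{x,y\}\subseteq C\subseteq R$.*

Set $\gamma=\varepsilon\delta/8$. For each $S$ of size $\lceil rn^\gamma\rceil$, fix a balanced and tame set $C(S)\subseteq S$. Let $\pi$ be the law of $C(S)$ when $S$ is uniformly distributed. Then, for every $D\subseteq V$,
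$$\pi(D\subseteq C)\le\mathbb P(D\subseteq S)\le\sigma^{|D|},\qquad\sigma=2n^\gamma r/n .\tag{9}$$
Measures satisfying such a bound are called spread. They are used as priors for recovery problems in [11, 12]. In the rest of this section, $C$ lies in the support of $\pi$, and all estimates are uniform in $C$.

**The truncation.** We use the truncated second moment method of Ingster [8], as in [2, 3, 5]. The difference lies in the family of subsets on which we truncate.

Write $\chi=\chi^C$. By (T1), Lemma 1(b) and balance,
$$\max_{v\in C}\chi(v,C)\le M\max_{\emptyset\ne D\subseteq C}\frac{\chi(D)}{|D|}\le2M\rho_C\ell\le\Lambda,\tag{10}$$
for some integer $\Lambda=n^{o(1)}$. Let
$$b=2+\max_C\log\rho_C,\qquad\tau=\sqrt{b\log n},\qquad\xi_{ij}=\log(1+\chi_{ij}).$$
Then $b=o(\tau)$, $\tau=o(\log n)$ and $\xi_{ij}\le\min\{b,\chi_{ij}\}$.

Call $T\subseteq C$ a *core* if $\xi(v,T)\ge\tau$ for all $v\in T$. The empty set is a core, and a union of cores is a core. Hence every $D\subseteq C$ contains a unique largest core.

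To count cores, we encode them by small subsets, in the spirit of Kleitman and Winston [10]. The tool is a variant of the random construction of dominating sets [1, Chapter 1].

**Lemma 4.** *Let $\zeta\in(0,1)$, and let $f$ be a symmetric array on a finite set $T$, with values in $[0,1]$. If $f(v,T)\ge16/\zeta^2$ for all $v\in T$, then there is $T_0\subseteq T$ with $|T_0|\le\zeta|T|$ and $f(v,T_0)\ge2$ for all $v\in T\setminus T_0$.*

Apply this to a core $T$ of size $k\ge1$, with $f=\xi/b$ and $\zeta=4\sqrt{b/\tau}=o(1)$. There are at most $n^{\zeta k}$ choices for $T_0$. Every $v\in T\setminus T_0$ satisfies $\chi(v,T_0)\ge1$, and by (10) at most $k\Lambda$ vertices of $C$ do so. A set of size $k\Lambda$ has at most $(\mathrm e\Lambda)^k$ subsets of size at most $k$. Therefore
$$\#\{\text{cores of size }k\}\le(\mathrm e\Lambda n^\zeta)^k=n^{o(1)k}.\tag{11}$$

Put $a=(1-\varepsilon/4)\ell$, and define
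$$\Gamma_C=\{X^C(T)\le a|T|\text{ for every core }T\subseteq C\},$$
$$L=\sum_C\pi(C)\,\mathrm e^{X^C(C)},\qquad\tilde L=\sum_C\pi(C)\,\mathrm e^{X^C(C)}\mathbf 1_{\Gamma_C}.$$
Every test has risk at least $1-\frac12\mathbb E_0|L-1|$. Since $\tilde L\le L$,
$$\mathbb E_0|L-1|\le\big(\mathbb E_0[\tilde L^2]-2\mathbb E_0[\tilde L]+1\big)^{1/2}+1-\mathbb E_0[\tilde L].$$
It remains to show that $\mathbb E_0[\tilde L]\to1$ and $\mathbb E_0[\tilde L^2]\le1+o(1)$.

**First truncated moment.** Since $\mathbb E_0[\tilde L]=\sum_C\pi(C)\mathbb P_C(\Gamma_C)$, it suffices to show that $\mathbb P_C(\Gamma_C)\to1$ uniformly. Fix a constant $\rho_0\ge3$ such that
$$(1-\varepsilon/2)\frac{\log\rho_0}{\log\rho_0-1}\le1-\frac{2\varepsilon}5 .$$

*Case 1 ($\rho_C\le\rho_0$).* Let $T$ be a core of size $k\ge1$. By balance, the mean of $X^C(T)$ is at most $ak-\varepsilon\ell k/4$. By Lemma 1, we may apply (5) with $c=\log\rho_0$ and $\nu=(2+\log\rho_0)\ell k$. This gives $\mathbb P_C(X^C(T)>ak)\le\mathrm e^{-c'\ell k}$ for a constant $c'>0$. By (11), the sum of these probabilities over all nonempty cores is $o(1)$.

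*Case 2 ($\rho_C>\rho_0$).* Put $q_{ij}=\rho_Cp_{ij}$ and $\omega=\ell/\log\rho_C$. Then $\omega\to\infty$ uniformly, by Assumption 2. Lemma 1(a) gives $K^C_{ij}\ge q_{ij}(\log\rho_C-1)$, so balance implies
$$q(D)\le(1-2\varepsilon/5)\,\omega|D|\qquad\text{for all }D\subseteq C.\tag{12}$$
Inside $C$ we have $p_{ij}\le1/2$, and hence $q_{ij}\le\rho_Cw_{ij}\le2q_{ij}$. It follows that $\rho_Cd^\star(C)\le2\omega$. By (T1), $q(v,C)\le2M\omega$ for all $v\in C$.

Call $D\subseteq C$ *bad* if it induces a connected graph and $e(D)>(1-\varepsilon/4)\omega|D|$. We have $X^C(T)\le e(T)\log\rho_C$. So if $\Gamma_C$ fails at $T$, then some connected component of $T$ is bad. A bad set has size $k>\omega$, because $\binom k2>3\omega k/4$. We show that with high probability there is no bad set.

First let $k>\log r$. There are at most $4^{k-1}$ rooted plane trees with $k$ vertices. Embedding them one vertex at a time shows that the expected number of $k$-vertex subtrees of the graph on $C$ is at most $r(8M\omega)^{k-1}$.

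Condition on the presence of one such tree. By (12), for its vertex set to be bad, the number of other edges in this set must exceed its mean by at least $3\varepsilon\omega k/20-k\ge\varepsilon\omega k/10$. By (5), this has probability at most $\exp(-\varepsilon^2\omega k/300)$. As $r<\mathrm e^k$, a bad set of size greater than $\log r$ exists with probability at most
$$\sum_{k\ge1}\big(8\mathrm eM\omega\,\mathrm e^{-\varepsilon^2\omega/300}\big)^k=o(1).$$

Now let $\omega<k\le\log r$. By (T2), a bad set of size $k$ has at least $3\omega k/4-Mk\ge\omega k/2$ edges among its pairs with $q_{ij}\le2M\omega r^{-\eta}$. In any set of size $k$, the probabilities of these pairs sum to at most $Mr^{-\eta}\log^3r\le r^{-\eta/2}$. A given set is thus bad with probability at most $r^{-\eta\omega k/4}$. The total contribution is at most $\sum_{k\ge1}r^{k(1-\eta\omega/4)}=o(1)$.

This proves that $\mathbb E_0[\tilde L]\to1$.

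**Second truncated moment.** For $D\subseteq C$ with largest core $T$, let
$$f_C(D)=\mathbb E_0\big[\mathrm e^{2X^C(D)}\mathbf 1\{X^C(T)\le a|T|\}\big].$$
Consider the term of $\mathbb E_0[\tilde L^2]$ indexed by $C$ and $C'$, and put $D=C\cap C'$. In each truncation event, keep only the constraint for the corresponding largest core in $D$. The likelihood ratios of pairs not contained in $D$ then integrate to $1$. Using $xy\le(x^2+y^2)/2$ and symmetry, we get
$$\mathbb E_0[\tilde L^2]\le\sum_C\pi(C)\sum_{C'}\pi(C')f_C(C\cap C').\tag{13}$$

Fix $C$ and $D$, and write $\chi^F=\prod_{ij\in F}\chi_{ij}$ for a set of pairs $F$. Bounding one factor $\mathrm e^{X^C(T)}$ by $\mathrm e^{a|T|}$ and using Lemma 1(b), we obtain
$$f_C(D)\le\mathrm e^{a|T|}\prod_{ij\in\binom D2\setminus\binom T2}(1+\chi_{ij})=\mathrm e^{a|T|}\sum_{F\subseteq\binom D2\setminus\binom T2}\chi^F .\tag{14}$$

For nonempty $B\subseteq D\setminus T$, the set $T\cup B$ is not a core. So one of its vertices has $\xi(v,T\cup B)<\tau$, and this vertex must lie in $B$. Removing such vertices one at a time gives
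$$\xi(T\cup B)-\xi(T)\le\tau|B|.\tag{15}$$

Let $B(F)$ be the set of vertices outside $T$ that are covered by $F$. For each $F$ in (14), choose a minimal $F_0\subseteq F$ with $B(F_0)=B(F)$. By minimality, each pair of $F_0$ has an endpoint outside $T$ that lies in no other pair of $F_0$. Thus $F_0$ is a union of vertex-disjoint stars whose leaves lie outside $T$. Let $\mathcal F_T$ be the family of all such star forests in $C$, including the empty one.

All $F$ that lead to a given $F_0$ consist of pairs inside $T\cup B(F_0)$. By (15), they contribute at most $\chi^{F_0}\mathrm e^{\tau|B(F_0)|}$ to the sum in (14). Hence, for every $D\subseteq C$,
$$f_C(D)\le\sum_{T\text{ core}}\ \sum_{F_0\in\mathcal F_T}\mathbf 1\{T\cup B(F_0)\subseteq D\}\,\mathrm e^{a|T|+\tau|B(F_0)|}\chi^{F_0}.$$
Put $z=\sigma\mathrm e^\tau$. Averaging over $C'$ and using (9) gives
$$\sum_{C'}\pi(C')f_C(C\cap C')\le\sum_{T\text{ core}}(\sigma\mathrm e^a)^{|T|}\sum_{F_0\in\mathcal F_T}z^{|B(F_0)|}\chi^{F_0}.\tag{16}$$

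To bound the inner sum, let each vertex choose its set of leaves freely, ignoring disjointness. Since $z\Lambda\le n^{\gamma-\delta+o(1)}\le1$, and $\mathrm e^x-1\le2x$ on $[0,1]$, the inner sum is at most
$$\prod_{v\in T}\mathrm e^{z\chi(v,C)}\prod_{v\in C\setminus T}\Big(1+z\big(\mathrm e^{z\chi(v,C)}-1\big)\Big)\le\exp\big(|T|+4z^2\chi(C)\big).$$
By Assumption 1(ii), $z^2\chi(C)\le n^{2\gamma-\delta+o(1)}\to0$. Moreover, $\sigma\mathrm e^a=2n^\gamma\mathrm e^{-\varepsilon\ell/4}\le2n^{-\gamma}$. Combining (11), (13) and (16), we conclude that
$$\mathbb E_0[\tilde L^2]\le(1+o(1))\sum_{k\ge0}\big(n^{-\gamma+o(1)}\big)^k=1+o(1).$$
This completes the proof of Theorem 1. ∎

### 5.5 Proof of auxiliary results

#### 5.5.1 Proof of Lemma 1

Assume that $p>0$, as the other case is trivial. The likelihood ratio $Y=\mathrm e^{X^\rho}$ takes the values $1+s$ and $1-sw$, and $K^\rho=\mathbb E_0[h(Y-1)]=\mathbb E_0[Y\log Y]$. This gives (a).

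Next, $\mathbb E_0[(Y-1)^2]=\chi$ and $\mathbb E_0[Y^2]\le\rho\,\mathbb E_0[Y]=\rho$. By Taylor's formula,
$$\frac{h(x)}{x^2}=\int_0^1\frac{1-t}{1+tx}\,dt .$$
This function is continuous and decreasing on $[-1,\infty)$. It lies between $1/(2\rho)$ and $1$ for $x\le s$, which gives (b).

For (c), let $\phi(x)=\mathrm e^{-x}-1+x$. Then $\phi(x)\ge x^2/2$ for $x\le0$, and $\phi(x)\ge x^2/(2+x)$ for $x\ge0$. So $(X^\rho)^2\le(2+\log\rho)\phi(X^\rho)$. Under $\mathrm{Bern}(\rho p)$, the mean of $\mathrm e^{-X^\rho}$ is at most $1$, so the mean of $\phi(X^\rho)$ is at most $K^\rho$.

For (d), the formula in (a) holds for all $\rho\ge1$ once $s$ is replaced by $\min\{s,1/w\}$, and both of its terms are nondecreasing. One step of the grid multiplies this argument by at most $1+1/\log n$. The claim follows because $h(x)/x^2$ is decreasing on $[0,\infty)$, and is uniformly continuous and at least $1/2$ on $[-1,0]$. ∎

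#### 5.5.2 Proof of Lemma 4

Include each vertex of $T$ in a set $T'$ independently, with probability $\zeta/2$. Then $f(v,T')$ has mean $\mu_v\ge8/\zeta$ and variance at most $\mu_v$. By Chebyshev's inequality, $\mathbb P(f(v,T')<2)\le4/\mu_v\le\zeta/2$. Let $T_0$ consist of $T'$ and all vertices with $f(v,T')<2$. Its expected size is at most $\zeta|T|$, so some outcome is as required. ∎

#### 5.5.3 Proof of Lemma 3

Put $\beta=r/\log^4n$ and $R_0=R\setminus\{x,y\}$. Call $D\subseteq R_0$ *$m$-dense* if $|D|\le r-2$ and
$$K^{\varrho_m}(D)>(1-3\varepsilon/4)\ell|D|.$$
There is no $0$-dense set, because $K_{ij}^{\varrho_0}\le1/n$.

Suppose that $m<\bar m$ and that $R_m$ has no $m$-dense subset. If $R_m$ has an $(m+1)$-dense subset $B$ with $|B|\ge\beta$, we stop. Otherwise, take a maximal family of disjoint $(m+1)$-dense subsets of $R_m$, and delete their union to obtain $R_{m+1}$. This set has no $(m+1)$-dense subset.

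Fewer than $\beta$ vertices are deleted in this step. Indeed, each member of the family has size less than $\beta$. If their total size were at least $\beta$, then some subfamily would have a union of size in $[\beta,2\beta)$. That union would be $(m+1)$-dense, and we would have stopped.

If we reach $m=\bar m$, we stop with $B=\emptyset$. At most $\bar m\beta\le r/\log n$ vertices are deleted in total, so $|R_m|\ge r-2$ at the end. We can therefore choose $C$ of size $r$ with
$$B\cup\{x,y\}\subseteq C\subseteq R_m\cup\{x,y\}.$$

We claim that $\rho_C\le\varrho_{m+1}$. For $m=\bar m$, this follows from Assumption 2. For $m<\bar m$, we have $\log(n/|B|)\le\ell+4\log\log n$. So $\rho_C>\varrho_{m+1}$ would give
$$K^C(B)>(1-3\varepsilon/4)\ell|B|\ge(1-\varepsilon)t_B,$$
contradicting (1).

Finally, let $D\subseteq C$. The set $D\setminus\{x,y\}$ is not $m$-dense, and at most $2|D|$ pairs of $D$ meet $\{x,y\}$. By Lemma 1(a), Lemma 1(d) and Assumption 2,
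$$K^C(D)\le(1+o(1))(1-3\varepsilon/4)\ell|D|+2|D|\log\rho_C\le(1-\varepsilon/2)\ell|D|.$$
Hence $C$ is balanced. ∎

#### 5.5.4 Proof of Lemma 2

Put $\eta=\gamma/40$. In this proof, implicit constants depend only on $\gamma$. It suffices to find $Q\subseteq S$ and $d>0$ such that:

(a) $2r\le|Q|\le4r$ and $\Delta(Q)=O(d)$;

(b) every $D\subseteq Q$ with $|D|\le\log r$ contains $O(|D|)$ pairs with $w_{ij}>dr^{-\eta}$;

(c) either $w(Q)=\Omega(dr)$, or $w_{xy}=d$ for some $x,y\in Q$.

Indeed, in the first case of (c), averaging gives $R\subseteq Q$ of the required size with $w(R)=\Omega(dr)$, and we take any distinct $x,y\in R$. Passing to $C\subseteq R$ loses weight $O(dr/\log n)$, so $d^\star(C)=\Omega(d)$. In the second case, take any $R\subseteq Q$ of the required size containing $x$ and $y$, so that $d^\star(C)\ge d/2$. In both cases, (T1) and (T2) follow from (a) and (b).

**Step 1: An almost regular subset.** Choose a constant $M_1\ge8$ with $(1-4/M_1)^{12}\ge\mathrm e^{-\gamma/2}$. Start with $U=S$. As long as $\Delta(U)>M_1w(U)/|U|$, delete all vertices with $w(v,U)>\Delta(U)/2$.

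Each round deletes at most $4w(U)/\Delta(U)<4|U|/M_1$ vertices, and reduces $\Delta(U)$ by a factor of at least $2$. During the first $\lfloor12\log n\rfloor$ rounds we have $|U|\ge rn^{\gamma/2}$, so by (8) the process ends within that many rounds. The final set satisfies
$$|U|\ge rn^{\gamma/2},\qquad0<\Delta(U)\le M_1w(U)/|U|.\tag{17}$$

Let $\alpha=3r/|U|$, and let $\{x,y\}$ be a pair of largest weight in $U$. Tameness is unchanged when all weights are multiplied by a constant, so we may normalize them to satisfy
$$\max\{\alpha\Delta(U),\,w_{xy}\}=1.\tag{18}$$
Put $g=\lceil r^{16\eta}\rceil=o(r)$. Since $1/\alpha\ge r^{20\eta}/3$, we have $g\le r^{-\eta}/\alpha$.

**Step 2: Small dense subsets.** Call a nonempty set $Z\subseteq U$ a *clump* if
$$|Z|\le2g,\qquad w(Z)/|Z|\ge r^\eta,\qquad\Delta(Z)\le1024\,w(Z)/|Z|.$$
We claim that every $Z_0\subseteq U$ with $|Z_0|\le2g$ and $w(Z_0)\ge g^{7/4}$ contains a clump. The argument is a weighted form of the regularization of Erdős and Simonovits [7].

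Let $Z_1\subseteq Z_0$ maximize $w(Z_1)/|Z_1|^{3/2}$. Denote the maximum by $\Phi$, and let $k=|Z_1|$. Then $\Phi\ge g^{1/4}/3$. Since all weights in $U$ are at most $1$, also $k\ge\Phi^2\ge256$.

Let $H$ consist of the $\lceil k/256\rceil\le k/128$ vertices of $Z_1$ with the largest values of $w(v,Z_1)$, and put $Z=Z_1\setminus H$. Split $Z$ into at most $256$ parts of size at most $|H|$. Every pair of $Z_1$ that meets $H$ lies in the union of $H$ and one part. These pairs therefore have total weight at most
$$256\,\Phi\,(k/64)^{3/2}=w(Z_1)/2 .$$
Hence $w(Z)/|Z|\ge w(Z_1)/(2k)\ge\Phi/2\ge r^\eta$. Furthermore, $\Delta(Z)\le2w(Z_1)/|H|\le1024\,w(Z)/|Z|$. This proves the claim.

Now fix a maximal family of disjoint clumps, and let $W$ be its union. We construct $Q$ in one of two ways.

**Step 3: The case $|W|\ge|U|/(2M_1)$.** The density $w(Z)/|Z|$ of a clump lies in $[r^\eta,g]$. So there is $d\ge r^\eta$ for which the clumps of the family with density in $[d,2d)$ cover a set $W'$ of size $\Omega(|U|/\log r)$.

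Keep each of these clumps independently, with probability $\alpha'=3r/|W'|=O(\alpha\log r)=o(1)$. Let $Q_0$ be the union of the clumps that are kept. Then $|Q_0|$ has mean $3r$ and variance at most $6gr=o(r^2)$. By (18), the expected total weight between different kept clumps is at most
$$\alpha'^2|W'|\Delta(U)\le3r\alpha'/\alpha=O(r\log r).$$
Choose an outcome in which $|Q_0|=(3+o(1))r$ and this total weight is $O(r\log r)$.

Delete every vertex whose weight to the other kept clumps exceeds $d$. There are $O(r\log(r)/d)=o(r)$ such vertices. The remaining set $Q$ has size $(3+o(1))r$ and satisfies
$$\Delta(Q)\le2049\,d,\qquad w(Q)\ge d|Q_0|-o(dr).$$
This gives (a) and (c). Property (b) holds because $dr^{-\eta}\ge1$, so no pair exceeds the threshold.

**Step 4: The case $|W|<|U|/(2M_1)$.** Here we take $d=1$. The set $U'=U\setminus W$ contains no clump. By (17),
$$w(U')\ge w(U)-|W|\Delta(U)\ge|U|\Delta(U)/(2M_1).\tag{19}$$

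Call a pair *heavy* if its weight exceeds $r^{-\eta}$. By (18), each vertex of $U'$ has at most $r^\eta/\alpha$ heavy neighbors in $U'$. Call two distinct vertices of $U'$ *twins* if they have at least $r^{-\eta}/\alpha$ common heavy neighbors in $U'$.

We claim that every $v\in U'$ has fewer than $r^{-\eta}/\alpha$ twins. Otherwise, let $N_1$ be the set of its twins and $N_2$ the set of its heavy neighbors in $U'$. Both sets have size at least $g$, and at least a fraction $r^{-2\eta}$ of $N_1\times N_2$ consists of heavy pairs. Choose a uniform $g$-subset of each, independently. Their union has expected weight at least $g^2r^{-3\eta}/2\ge g^{7/4}$. By Step 2, $U'$ would contain a clump, which is a contradiction.

Include each vertex of $U'$ in a set $Q_0$ independently, with probability $\alpha$. We record four properties of this set.

1. With high probability, $5r/2\le|Q_0|\le7r/2$, and only $o(r)$ vertices of $Q_0$ have a twin in $Q_0$. Indeed, $\mathbb E|Q_0|\in[45r/16,3r]$, and the expected number of vertices with a twin in $Q_0$ is at most $3r^{1-\eta}$.

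2. Write $Y_v=w(v,Q_0)$ for $v\in U$. With probability at least $1/2$, both $\sum_{v\in Q_0}Y_v^2\le24r$ and $Y_x+Y_y\le8$. This follows from Markov's inequality, since $\mathbb E[Y_v]\le1$, $\mathbb E[Y_v^2]\le2$, and $Y_v$ is independent of the event $v\in Q_0$.

3. If $\alpha\Delta(U)=1$, then $w(Q_0)\ge r/M_1$ with high probability. Indeed, its mean is at least $3r/(2M_1)$ by (19), and its variance is at most $\alpha^2|U|\Delta(U)+\alpha^3|U|\Delta(U)^2=6r$.

4. With high probability, every nonempty twin-free $D\subseteq Q_0$ with $|D|\le\log r$ has a vertex with fewer than $k_0=256/\eta^2$ heavy neighbors in $D$.

To prove the last property, consider a set $D$ of size $k\le\log r$ that violates it. Apply Lemma 4 to the indicator of the heavy pairs, with $\zeta=\eta/4$. This gives $T_0\subseteq D$, of size $j\le\eta k/4$, such that every other vertex of $D$ has two heavy neighbors in $T_0$. Since $T_0$ is twin-free, at most $k^2r^{-\eta}/\alpha$ vertices of $U'$ have two such neighbors. The expected number of violating sets of size $k$ is therefore at most
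$$\sum_{j\le\eta k/4}\alpha^k|U|^j\Big(\frac{k^2r^{-\eta}}\alpha\Big)^{k-j}\le k\,(3r)^{\eta k/4}(k^2r^{-\eta})^{3k/4}\le r^{-\eta k/4}.$$
The sum of these bounds over $k\ge1$ is $o(1)$.

Fix an outcome with all four properties. First delete the vertices with $Y_v>48M_1$. By property 2, this removes at most $r/4$ vertices and weight at most $r/(2M_1)$. Next delete the remaining vertices that have a twin in $Q_0$, which removes $o(r)$ vertices and weight $o(r)$. Finally add $x$ and $y$, and call the result $Q$.

Then $2r\le|Q|\le4r$ and $\Delta(Q)\le48M_1+2$, which gives (a). The set $Q\setminus\{x,y\}$ is twin-free. Repeated use of property 4 thus shows that each $D\subseteq Q$ with $|D|\le\log r$ contains at most $(k_0+2)|D|$ heavy pairs, which gives (b). By (18), either $w_{xy}=1$, or $\alpha\Delta(U)=1$ and hence $w(Q)\ge r/(2M_1)-o(r)$ by property 3. This gives (c) and completes the proof. ∎
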